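\documentclass[11pt]{article}
\usepackage{amssymb,amsmath,amsthm,parskip,tikz}
\usepackage[T1]{fontenc}
\usepackage[hmargin=2.5cm,vmargin=2.5cm]{geometry}
\usepackage{hyperref}

\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem*{example}{Example}

\DeclareMathOperator{\wt}{wt}
\DeclareMathOperator{\lrs}{lrs}
\DeclareMathOperator{\rls}{rls}
\DeclareMathOperator{\RAT}{RAT}
\newcommand{\D}{\mathsf{D}}
\newcommand{\A}{\mathsf{A}}
\newcommand{\E}{\mathsf{E}}
\newcommand{\Ch}{\mathcal{C}}
\newcommand{\Til}{\mathcal{T}}

\begin{document}
\begin{center}
{\Large{\sc Rhombic alternative tableaux and assembl\'ees, one tile at a time}}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
Mandelshtam and Viennot proved that the fusion-exchange algorithm is a weight-preserving bijection from assembl\'ees of permutations to rhombic alternative tableaux, and deduced bijectively the partition function of the two-species ASEP at $q=1$. We give a short, self-contained proof of both results, valid for every tiling. We cut the inverse of an assembl\'ee into \emph{chains}. In these terms each tile either erases one entry or changes nothing, and is a bijection by itself. The last entries of the chains are never erased, which accounts for the weight. Closing the chains into cycles gives the product formula.

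\smallskip
\noindent\textbf{Keywords.} rhombic alternative tableaux, assembl\'ees, fusion-exchange, Lah numbers, ASEP
\end{abstract}

\section{Introduction}

\emph{Rhombic alternative tableaux} (RAT) of size $(n,r)$ and \emph{assembl\'ees of permutations} of size $(n+1,r+1)$ are both counted by the Lah number $\binom nr\frac{(n+1)!}{(r+1)!}$. The main theorem of Mandelshtam and Viennot in \cite{MV} explains this by a bijection, \emph{fusion-exchange}, which preserves shapes and weights. The purpose of this paper is to give a simpler proof of that theorem.

The tableaux come from the two-species asymmetric simple exclusion process (ASEP). A state of this process is a word of length $n$ in the letters $\D$ (heavy particle), $\A$ (light particle) and $\E$ (hole), with $r$ letters $\A$. We write $B_n^r$ for the set of states. The stationary probability of a state is proportional to a generating function of RAT in the rates $\alpha,\beta,q$ \cite{MV0}. The sum of these generating functions over $B_n^r$ is the partition function $\mathcal Z_{n,r}$. The formula
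\begin{equation}\label{eq_Z}
\mathcal Z_{n,r}(\alpha,\beta,q=1)=(\alpha\beta)^{n-r}\binom nr\prod_{i=r}^{n-1}\left(\alpha^{-1}+\beta^{-1}+i\right)
\end{equation}
was proved by a recurrence in \cite{MV0} and bijectively in \cite{MV}.

The proof in \cite{MV} is global. It follows labels across the whole diagram to find where they end and in which order, analyzes the inverse algorithm separately, and reaches \eqref{eq_Z} through an insertion algorithm corrected by an involution. More recently Corteel, Kim, Mandelshtam and Nadeau \cite{CKMN} proved \eqref{eq_Z} by decomposing RAT into packed tableaux, following \cite{Nadeau}. They also embedded RAT into alternative tableaux, extended the insertion map of \cite{CN} and the zigzag map of \cite{CK}, and showed that both are essentially fusion-exchange. They work with one distinguished tiling of each shape, and refer to the flip bijections of \cite{MV0} for the others.

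Our proof rests on one local statement, Lemma \ref{lem_tile}, which gives bijectivity and the weights together and does not depend on the tiling. It needs no analysis of trajectories, no decomposition of tableaux, no flips, and no prior result for $r=0$.

Several ingredients are known. For $r=0$, Viennot described a variant of fusion-exchange that deletes labels \cite{V08}. Building a bijection from local rules for a quadratic algebra is his ``cellular ansatz'' \cite{V18}. The algebra here is that of Uchiyama \cite{U} at $q=1$:
\begin{equation}\label{eq_ansatz}
\D\E=\E\D+\D+\E,\qquad \D\A=\A\D+\A,\qquad \A\E=\E\A+\A.
\end{equation}
Ehrenborg and Steingr\'{\i}msson \cite{ES} obtained the first of these relations for permutations counted by excedance set. Cutting a word at its records is Foata's fundamental transformation, and the two-sided version we use extends the one with which Corteel and Kim \cite[Section 2]{CK} proved \eqref{eq_Z} for $r=0$. What we add is a description of the resulting pieces that makes sense on every path through the tiling, together with the local lemma for it.

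Section \ref{sec_prelim} contains the definitions. In Section \ref{sec_bij} we prove the theorem of Mandelshtam and Viennot, and in Section \ref{sec_enum} we count assembl\'ees and obtain \eqref{eq_Z}.

\section{Preliminaries}\label{sec_prelim}

We write $[n]=\{1,\dots,n\}$. A word is drawn as a path from northeast to southwest, with steps $\D=(0,-1)$, $\A=(-1,-1)$ and $\E=(-1,0)$.

\begin{defn}
Let $X\in B_n^r$ have $k$ letters $\D$ and $\ell$ letters $\E$. The \emph{rhombic diagram} $\Gamma(X)$ is the region between the paths $X$ and $\E^\ell\A^r\D^k$, drawn from the same point. These paths are its \emph{southeast} and \emph{northwest boundaries}.

A \emph{tile} is a translate of $\Gamma(\D\E)$ (square), $\Gamma(\D\A)$ (tall) or $\Gamma(\A\E)$ (short). The first and second edges of its southeast boundary are its \emph{east} and \emph{south} edges, and the edges opposite to them are its \emph{west} and \emph{north} edges. A \emph{tiling} $\Til$ is an edge-to-edge decomposition of $\Gamma(X)$ into tiles.
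\end{defn}

Start at the $u$th edge of the southeast boundary and cross tiles, each from one edge to the opposite edge, until the northwest boundary is reached. The edges and tiles met form \emph{strip $u$}. We identify the strips with the elements of $[n]$, and say that $u$ \emph{is a} $\D$, an $\A$ or an $\E$ according to the letter $X_u$. These are the west-, northwest- and north-strips of \cite{MV}.

\begin{defn}\label{def_RAT}
A \emph{rhombic alternative tableau} on $\Til$ leaves each tile empty or fills it with $\alpha$, $\beta$ or $q$, subject to two rules.
\begin{enumerate}
\item[(i)] An $\alpha$ must lie in an $\E$-strip, which it \emph{kills}. A $\beta$ must lie in a $\D$-strip, which it \emph{kills}.
\item[(ii)] A tile is empty if and only if one of its two strips was killed at an earlier tile of that strip.
\end{enumerate}
The set of these tableaux is $\RAT(\Til)$. A strip that is never killed is \emph{free}. The \emph{weight} $\wt(T)$ is $\alpha^k\beta^\ell$ times the product of the symbols in $T$. The sum of the weights over all $X\in B_n^r$, with one tiling chosen for each $X$, is $\mathcal Z_{n,r}$.
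\end{defn}

Figure \ref{fig} shows a tableau. A strip is killed at most once, so a tableau with $i$ free $\E$-strips and $j$ free $\D$-strips has
\begin{equation}\label{eq_wt}
\wt(T)=\alpha^{n-r-i}\beta^{n-r-j}\qquad\text{at }q=1.
\end{equation}

The following standard fact is implicit in any algorithm that fills the tiles one by one.

\begin{lem}\label{lem_order}
The tiles of $\Til$ can be numbered $t_1,\dots,t_m$ so that each comes after its neighbors across its east and south edges.
\end{lem}

\begin{proof}
Step from a tile to its neighbor across its west or north edge. The value of $y-x$ at the center increases, except in two cases where it is constant: a southwest step between tall tiles, and a northeast step between short tiles. A closed walk would therefore use steps of just one of these two kinds, which is impossible.
\end{proof}

\begin{defn}
An \emph{assembl\'ee} of size $(n+1,r+1)$ is a partition of $[n+1]$ into $r+1$ nonempty sequences, called blocks. We list the blocks so that their last entries, the \emph{block-ends}, decrease: $b_1>\dots>b_{r+1}$. This gives a word $\pi=\pi_1\cdots\pi_{n+1}$.

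The \emph{type} of $\pi$ is the word $X\in B_n^r$ defined as follows. If $\pi_u$ is a block-end, then $X_u=\A$. Otherwise $X_u=\D$ if the value $\pi_u+1$ occurs to the right of $\pi_u$, and $X_u=\E$ if it does not.

The set $\lrs(\pi)$ consists of the entries $a>b_1$ with no larger entry to their right. The set $\rls(\pi)$ consists of the entries $a<b_{r+1}$ with no entry of the interval $(a,b_{r+1})$ to their left.
\end{defn}

\begin{example}
The running example of \cite{MV} is $\pi=[2,10,12,7]\,[5,9,1,8,6]\,[3,11,4]$. It has type $\D\D\E\A\D\E\E\E\A\D\E$, with $\lrs(\pi)=\{11,12\}$ and $\rls(\pi)=\{2,3\}$.
\end{example}

\section{Bijection between assembl\'ees and rhombic alternative tableaux}\label{sec_bij}

Fix $X\in B_n^r$ and an arbitrary tiling $\Til$ of $\Gamma(X)$. A \emph{label} is an interval of integers, possibly empty. We write $J\succ I$ if $I$ and $J$ are nonempty and $\min J=\max I+1$.

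\begin{defn}[Fusion-exchange \cite{MV}]
Let $\pi$ have type $X$. Give the $u$th edge of the southeast boundary the label $\{\pi_u\}$, and treat $t_1,\dots,t_m$ in turn. Suppose the current tile has east label $I$ and south label $J$.
\begin{itemize}
\item If $I\succ J$ and the south edge is an $\E$ step, write $\alpha$. The west edge gets $I\cup J$ and the north edge gets $\emptyset$.
\item If $J\succ I$ and the east edge is a $\D$ step, write $\beta$. The north edge gets $I\cup J$ and the west edge gets $\emptyset$.
\item Otherwise the west edge gets $I$ and the north edge gets $J$. Write $q$ if both are nonempty.
\end{itemize}
The resulting filling is $T(\pi)$.
\end{defn}

\begin{thm}[Mandelshtam--Viennot]\label{thm_main}
The map $\pi\mapsto T(\pi)$ is a bijection from the assembl\'ees of type $X$ to $\RAT(\Til)$. Strip $u$ is a free $\E$-strip of $T(\pi)$ if and only if $\pi_u\in\lrs(\pi)$, and a free $\D$-strip if and only if $\pi_u\in\rls(\pi)$. In particular, at $q=1$,
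\[\wt(T(\pi))=\alpha^{n-r-|\lrs(\pi)|}\beta^{n-r-|\rls(\pi)|}.\]
\end{thm}

\subsection{Assembl\'ees to chain systems}

\begin{defn}\label{def_chain}
Let $S$ be a set of strips with a linear order $<$. Consider a partition of $S$ into an unordered collection of nonempty sequences, called \emph{chains}. The last entry of a chain is its \emph{root}. A non-root \emph{watches} the next entry of its chain, and a root that is a $\D$ or an $\E$ \emph{watches} all other entries of its chain. The partition is a \emph{chain system} if
\begin{itemize}
\item every $\A$ is a root,
\item every $\D$ is smaller than each entry it watches,
\item every $\E$ is larger than each entry it watches.
\end{itemize}
We write $\Ch(S,<)$ for the set of chain systems.
\end{defn}

The definition is unchanged if we reverse the order and interchange $\D$ and $\E$. We use this symmetry below. Recall that an entry of a word is a \emph{right-to-left minimum} (\emph{maximum}) if it is smaller (larger) than all later entries.

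\begin{lem}\label{lem_cut}
Assembl\'ees $\pi$ of type $X$ are in bijection with chain systems on $[n]$ with its usual order. The $\D$-roots are the positions in $\pi$ of the elements of $\rls(\pi)$, and the $\E$-roots are those of $\lrs(\pi)$.
\end{lem}

\begin{proof}
Let $w=\pi^{-1}$, so that $w_a$ is the position of $a$ in $\pi$. By the definition of type, the words $w$ that arise are exactly the permutations of $[n+1]$ such that
\begin{itemize}
\item[$(*)$] the $\A$'s occur after $n+1$ and in decreasing order, each $\D$ is directly followed by a larger entry, and each $\E$ by a smaller entry or by nothing.
\end{itemize}
Write $w=P\,(n+1)\,Q\,R$, where $Q$ ends at the last $\A$ and is empty if $r=0$. Then $P$ lists the $w_a$ with $a<b_{r+1}$, and $R$ lists those with $a>b_1$. So the positions of $\rls(\pi)$ are the right-to-left minima of $P$, and those of $\lrs(\pi)$ are the right-to-left maxima of $R$.

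Cut $P$ after each of these minima, $Q$ after each $\A$, and $R$ after each of these maxima. Each such minimum is the smallest entry of its piece, and it is a $\D$ because the next entry of $w$ is larger. Likewise each such maximum is the largest entry of its piece and is an $\E$. Hence the pieces form a chain system.

Conversely, given a chain system, concatenate the $\D$-rooted chains by increasing root to form $P$. Concatenate the $\A$-rooted and the $\E$-rooted chains by decreasing root to form $Q$ and $R$. The right-to-left minima of $P$ and maxima of $R$ are then exactly the roots in $P$ and $R$. Thus $(*)$ holds, and the two constructions are mutually inverse.
\end{proof}

\begin{example}
For the assembl\'ee of Section \ref{sec_prelim}, with roots in bold,
\[w=\underbrace{(7,\mathbf 1)\,(\mathbf{10})}_{P}\ 12\ \underbrace{(5,\mathbf 9)\,(\mathbf 4)}_{Q}\ \underbrace{(8,6,2,\mathbf{11})\,(\mathbf 3)}_{R}.\]
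\end{example}

\subsection{Chain systems to RAT}

The next lemma is a bijective form of the relations \eqref{eq_ansatz}.

\begin{lem}\label{lem_tile}
Let $u<v$ be adjacent in $(S,<)$, with letters $\D\E$, $\D\A$ or $\A\E$, and let $<'$ be the order with $u$ and $v$ exchanged. Divide $\Ch(S,<)$ into three classes:
\begin{itemize}
\item[$(\alpha)$] $v$ directly precedes $u$ in a chain, which requires $v$ to be an $\E$;
\item[$(\beta)$] $u$ directly precedes $v$ in a chain, which requires $u$ to be a $\D$;
\item[$(q)$] neither happens.
\end{itemize}
If $v$ is an $\E$, erasing $v$ is a bijection from class $(\alpha)$ to $\Ch(S\setminus\{v\},<')$. If $u$ is a $\D$, erasing $u$ is a bijection from class $(\beta)$ to $\Ch(S\setminus\{u\},<')$. Class $(q)$ is equal to $\Ch(S,<')$. In all cases the roots are unchanged.
\end{lem}

\begin{proof}
If $u$ watches $v$, then $u$ must be a $\D$. If $v$ watches $u$, then $v$ must be an $\E$. Either way the condition imposed is that $u$ be smaller than $v$, which holds for $<$ and fails for $<'$. The two orders agree on all other pairs. So $\Ch(S,<')$ consists of the members of $\Ch(S,<)$ in which neither of $u,v$ watches the other.

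To see that this is class $(q)$, we check that if one of $u,v$ watches the other, then they are consecutive in their chain. This is clear if the watcher is not a root. If $u$ is a root watching $v$, then $v$ is a non-root, hence an $\E$. The entry $z$ after $v$ satisfies $u\le z<v$, so $z=u$. The case where $v$ is the root is symmetric.

Now let $u$ be a $\D$, and take any partition of $S$ into chains in which $u$ directly precedes $v$. Erasing $u$ keeps the roots. An entry $z\ne u,v$ watches $v$ afterwards if and only if it watched $u$ or $v$ before, and $z$ compares with $u$ as it does with $v$. The only other conditions affected are those between $u$ and $v$, which hold. So the partition is a chain system if and only if it is one after the erasure. This gives the bijection for class $(\beta)$, whose inverse inserts $u$ directly before $v$. Class $(\alpha)$ is symmetric.
\end{proof}

\begin{lem}\label{lem_end}
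If the letters of $(S,<)$, in increasing order, read $\E\cdots\E\,\A\cdots\A\,\D\cdots\D$, then the partition into singletons is the only chain system.
\end{lem}

\begin{proof}
Suppose a chain ends with two entries $u,v$. If $u$ is a $\D$, then $u<v$, so $v$ is a $\D$. But the root $v$ watches $u$, so $v<u$, a contradiction. The case where $u$ is an $\E$ is symmetric.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm_main}]
Move a path from the southeast boundary to the northwest boundary across $t_1,\dots,t_m$ in turn. After $s$ tiles the path has one edge in each strip, and reading it from the northeast gives an order $<_s$ on $[n]$. The order $<_0$ is the usual one. The strips $u$ and $v$ through the east and south edges of $t_s$ are adjacent in $<_{s-1}$, and exchanging them gives $<_s$.

\emph{The bijection.} Let $\Omega_s$ be the set of pairs $(F,C)$, where $F$ is a filling of $t_1,\dots,t_s$ obeying Definition \ref{def_RAT}, and $C$ is a chain system, for the order $<_s$, on the strips not killed by $F$. Define a map $\Omega_{s-1}\to\Omega_s$ as follows.
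\begin{itemize}
\item If $u$ or $v$ has been killed, then $t_s$ must be empty, and the order of the surviving strips does not change. Leave $t_s$ empty and keep $C$.
\item Otherwise $t_s$ must be filled, and the symbols allowed are $\alpha$ if $v$ is an $\E$, $\beta$ if $u$ is a $\D$, and $q$. Write the class of $C$ in $t_s$, and erase from $C$ the strip just killed, if any.
\end{itemize}
By Lemma \ref{lem_tile} this map is a bijection and preserves the roots. Lemma \ref{lem_cut} identifies $\Omega_0$ with the assembl\'ees of type $X$. Lemma \ref{lem_end} identifies $\Omega_m$ with $\RAT(\Til)$, and shows that the roots are exactly the free strips. By Lemma \ref{lem_cut} and \eqref{eq_wt}, the composite $\Omega_0\to\Omega_m$ has all the properties stated in the theorem.

\emph{This bijection is fusion-exchange.} Cross out each entry of $w=\pi^{-1}$ when it is erased. We show by induction that both procedures write the same symbols, that killed strips have label $\emptyset$, and that the label of a surviving strip $z$ is the set of places in $w$ occupied by $z$ and by the run of crossed-out entries just before $z$. This holds at the start, and a tile with a killed strip changes nothing.

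Suppose $u$ and $v$ both survive up to $t_s$, with labels $I$ and $J$. Then $J\succ I$ says that $v$ is the next uncrossed entry after $u$. If $u$ is a $\D$, this happens only within a chain. Otherwise $u$ would be a root and $v$ would lie in the next chain of $P$. The root $u'$ of that chain satisfies $u<_{s-1}u'\le_{s-1}v$, since $\D$-strips are never exchanged with each other. This forces $v=u'$, but $v$ is not a $\D$. So fusion-exchange writes $\beta$ exactly in class $(\beta)$. Symmetrically, using $R$, it writes $\alpha$ exactly in class $(\alpha)$, and hence $q$ in class $(q)$. Crossing out the killed strip gives the other strip the places $I\cup J$, which completes the induction.
\end{proof}

\begin{figure}[ht]
\centering
\begin{tikzpicture}[scale=1.05,baseline=(current bounding box.center)]
\draw (2,3)--(2,1)--(1,0)--(0,0)--(0,2)--(1,3)--cycle;
\draw (1,0)--(1,2)--(2,3);
\draw (0,2)--(1,2);
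\draw (0,1)--(1,1)--(2,2);
\node at (1.5,1) {$q$};
\node at (1.5,2) {$\beta$};
\node at (0.5,0.5) {$\alpha$};
\node at (2.2,2.5) {\small 1};
\node at (2.2,1.5) {\small 2};
\node at (1.7,0.35) {\small 3};
\node at (0.5,-0.25) {\small 4};
\end{tikzpicture}
\qquad
\begin{tabular}{c|c|c|c|l}
$s$ & $u,v$ & symbol & order $<_s$ & chains\\ \hline
0 & & & $1\,2\,3\,4$ & $(4,\mathbf 2)\ (1,\mathbf 3)$\\
1 & $2,3$ & $q$ & $1\,3\,2\,4$ & $(4,\mathbf 2)\ (1,\mathbf 3)$\\
2 & $1,3$ & $\beta$ & $3\,1\,2\,4$ & $(4,\mathbf 2)\ (\mathbf 3)$\\
3 & $2,4$ & $\alpha$ & $3\,1\,4\,2$ & $(\mathbf 2)\ (\mathbf 3)$\\
4 & $1,4$ & none & $3\,4\,1\,2$ & $(\mathbf 2)\ (\mathbf 3)$\\
5 & $3,4$ & none & $4\,3\,1\,2$ & $(\mathbf 2)\ (\mathbf 3)$
\end{tabular}
\caption{The bijection for $\pi=[4,2,5]\,[1,3]$, of type $\D\D\A\E$. Here $w=4\,2\,5\,1\,3$.}\label{fig}
\end{figure}

\subsection{RAT to assembl\'ees with the label-passing algorithm}

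The proof above already gives the inverse. Start with the free strips as singletons, and visit the tiles in reverse order. At each $\alpha$ or $\beta$, insert the killed strip directly before the other strip of the tile. This is a tile-by-tile form of the insertion maps of \cite{CN,CKMN}. For completeness we also recover the description given in \cite{MV}.

\begin{defn}[Label-passing \cite{MV}]
Let $T\in\RAT(\Til)$. Give each edge of the southeast boundary \emph{size} $1$. Carry the sizes along the strips, except that a strip, when killed, hands its size over to the other strip of the tile, where the two are added. (In \cite{MV} these sizes count leaves of binary trees.)

Divide $[n+1]$ into consecutive intervals and assign them, from lowest to highest, to the free $\D$-strips in increasing order, one extra place of size $1$, the $\A$-strips in decreasing order, and the free $\E$-strips in decreasing order. Each strip gets an interval of its size on the northwest boundary. Pass these labels back along the strips. At each $\alpha$ or $\beta$, split the label into two intervals according to the sizes, the lower one going to the strip killed there.

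Read the singletons on the southeast boundary, followed by the extra one. End a block at each $\A$ and at the last entry. The result is $\pi(T)$.
\end{defn}

\begin{thm}[Mandelshtam--Viennot]
Label-passing is the inverse of fusion-exchange.
\end{thm}

\begin{proof}
By Theorem \ref{thm_main}, $T=T(\pi)$ for a unique $\pi$. The fusion-exchange labels of $\pi$ have the sizes just defined, and at each fusion the killed strip carries the lower interval. The final nonempty labels are the sets of places occupied by the chains in $w=P\,(n+1)\,Q\,R$, so they come in the order just prescribed. Label-passing therefore retraces these labels, and $\pi(T)=\pi$.
\end{proof}

\section{Weighted enumeration of assembl\'ees by cycles}\label{sec_enum}

\begin{thm}\label{thm_count}
Let $L$ be an $r$-element subset of $[n]$. Summing over the assembl\'ees of size $(n+1,r+1)$ whose type has its $\A$'s at the positions in $L$, we have
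\[\sum_\pi\alpha^{-|\lrs(\pi)|}\beta^{-|\rls(\pi)|}=\prod_{i=r}^{n-1}\left(\alpha^{-1}+\beta^{-1}+i\right).\]
\end{thm}

\begin{proof}
Close each chain of Lemma \ref{lem_cut} into a cycle, and color the cycle with the letter of its root. We obtain a permutation of $[n]$ in which the elements of $L$ lie in distinct cycles, colored $\A$. Every other cycle is colored $\E$, with weight $\alpha^{-1}$, or $\D$, with weight $\beta^{-1}$.

Each such colored permutation comes from exactly one type and chain system. Indeed, the root of a cycle must be its element of $L$, its maximum, or its minimum, according to the color $\A$, $\E$ or $\D$. A non-root must be a $\D$ if its successor is larger, and an $\E$ otherwise. These choices satisfy Definition \ref{def_chain}.

Now build the colored permutations as usual for $r$-Stirling numbers \cite{Broder}. Start with the elements of $L$ as fixed points and add the others in increasing order. When $i$ elements are present, the next one either starts a cycle colored $\E$, starts a cycle colored $\D$, or is inserted directly after one of the $i$ elements. These choices have total weight $\alpha^{-1}+\beta^{-1}+i$.
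\end{proof}

The $h$th element added has $h+r+1$ choices. Number them so that the first starts a $\D$-cycle and the last starts an $\E$-cycle. The proof is then a weight-preserving bijection from assembl\'ees to the pairs used in \cite[Section 4]{MV}: an $r$-subset of $[n]$, and a function $f$ on $[n-r]$ with $1\le f(h)\le h+r+1$.

\section{Conclusion and further remarks}

Summing Theorem \ref{thm_count} over the $\binom nr$ sets $L$ and applying Theorem \ref{thm_main} proves \eqref{eq_Z} bijectively, for any choice of tilings. The proof also explains the form of the formula. The binomial coefficient chooses the positions of the light particles, and the sum $\alpha^{-1}+\beta^{-1}$ chooses whether a cycle is rooted at its maximum or at its minimum.

Chain systems on $[n]$ make no reference to a tiling. Passing through them gives a bijection between the tableaux on any two tilings of $\Gamma(X)$ that preserves the set of free strips. This recovers the case $q=1$ of the tiling independence proved by flips in \cite{MV0}.

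As in \cite{MV}, we do not keep track of the number of $q$'s. A different bijection, which sends that number to a crossing statistic on assembl\'ees, is given in \cite{CKMN}.

\end{document}
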